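\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremNoNumber}{Theorem}
\newtheorem*{conjectureNoNumber}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{re}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}

\title[A short proof of Markov degree two]{A short proof that the three-state toric homogeneous Markov chain model has Markov degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nor\'en's theorem that the three-state toric homogeneous Markov chain model has Markov degree two. Each word has three ascent counts. Minimizing one quadratic weight forces these counts into a unit cube, where they can be compared directly. The same argument yields a Gr\"obner basis of degree at most three, as conjectured by Haws, Mart\'in del Campo, Takemura and Yoshida.
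\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\mathbb K$ and integers $S\ge 2$ and $T\ge 3$. A \emph{word} is a sequence $w=i_1\ldots i_T$ of letters from $[S]$ in which adjacent letters differ. Let $R_{S,T}$ be the polynomial ring over $\mathbb K$ with a variable $x_w$ for each word. The toric homogeneous Markov chain model, without loops or initial parameters, is given by the map
\[
\Phi:R_{S,T}\to R_{S,2},\qquad x_{i_1\ldots i_T}\mapsto x_{i_1i_2}x_{i_2i_3}\cdots x_{i_{T-1}i_T}.
\]
Write $I_{S,T}$ for its kernel. The \emph{Markov degree} is the least $d$ such that $I_{S,T}$ is generated in degrees at most $d$.

\begin{theoremNoNumber}[Haws, Mart\'in del Campo, Takemura and Yoshida \cite{HMTY}]
Binomials of degree at most six generate $I_{3,T}$.
\end{theoremNoNumber}

\begin{conjectureNoNumber}[\cite{HMTY}]
The ideal $I_{3,T}$ is generated in degrees at most two, and it has a Gr\"obner basis of degree at most three.
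\end{conjectureNoNumber}

Nor\'en \cite{N} established the first assertion. We give a new proof of his result.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} \emph{For every $T\ge3$, the ideal $I_{3,T}$ has Markov degree two.}
\medskip

The proof in \cite{N} brings monomials to a normal form and then connects normal forms. It uses several dozen explicit moves, in nested cases governed by the parity of $T$ and by the presence and orientation of triangles and paths. From that paper we take the plan of using a normal form, the notion of spin, and the exchange of two-cycles. The case analysis is replaced by a change of coordinates from spins to ascent counts. In these coordinates one rounding argument puts the factors of a normal monomial in a unit cube, and it follows quickly that normal monomials are unique up to exchanging two-cycles.

State graphs and their description by Eulerian trails come from \cite{HMY}. The ascent counts appear in \cite{HMTY}, in facet inequalities of the model polytope. Rounding the mean of two lattice points up and down to decrease a sum of squares is a known device; compare sorting in \cite[Chapter 14]{St} and balancing in \cite{M}. The only results we use without proof are Euler's theorem on trails and the fact that the kernel of a monomial map is spanned by differences of monomials with the same image \cite[Lemma 4.1]{St}.

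\begin{re}
The proof also gives the second assertion of the conjecture, with a quadratic Gr\"obner basis when $T$ is odd; see Remark~\ref{re:groebner}. For $T=4$, a quadratic Gr\"obner basis was found by computer in \cite{N}.
\end{re}

\section{State graphs, ascents and normal monomials}

Put $N=T-1$. We write $e_1,e_2,e_3$ for the unit vectors of $\mathbb Z^3$, $\one$ for their sum, and $\Sigma y$ for the sum of the entries of a vector $y$. A vector is \emph{balanced} if any two of its entries differ by at most one.

A \emph{graph} is a multiset of directed edges between distinct vertices of $[3]$, and graphs are added as multisets. The \emph{state graph} of a word, or of its variable, consists of its $N$ transitions. Thus $\Phi(m)$ records the sum of the state graphs of the factors of a monomial $m$. Here and below, the \emph{factors} of $m$ are its variables, counted with multiplicity.

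An edge has \emph{type} $i$ if it avoids the vertex $i$. The edges $23,31,12$ are \emph{forward} and their reverses are \emph{backward}. A \emph{two-cycle} is an edge together with its reverse. If a graph has $a_i$ forward and $b_i$ backward edges of type $i$, then its \emph{spin} $s$ and its \emph{ascent vector} $y$ are defined by
\[
s_i=a_i-b_i,\qquad y_i=b_i+a_j+a_k,\qquad\text{where }\{i,j,k\}=[3].
\]
For a word, $y_2$ counts the ascents, and $y_1,y_3$ count them after the order of the alphabet is rotated. A graph with $N$ edges satisfies
\begin{equation}\label{eq:spin}
s_i=y_j+y_k-N\qquad\text{and}\qquad \Sigma y=N+a_1+a_2+a_3 .
\end{equation}
So $s$ and $y$ determine each other, and $s$ is balanced exactly when $y$ is.

Deleting as many two-cycles as possible from a graph of spin $s$ leaves its \emph{core} $C(s)$. The core has $|s_i|$ edges of type $i$, directed according to the sign of $s_i$.

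\begin{ex}
The word $1231212$ has spin $(1,1,2)$ and ascent vector $(4,4,3)$. Its state graph is the core $\{12,12,23,31\}$ plus a two-cycle of type $3$.
\end{ex}

\begin{proposition}\label{prop:state}
A graph with $N$ edges is a state graph if and only if its spin is balanced. A vector $y\in\mathbb Z^3$ is the ascent vector of a state graph if and only if it is balanced and $N\le\Sigma y\le 2N$.
\end{proposition}

\begin{proof}
At the vertices $1,2,3$, outdegree minus indegree equals $s_3-s_2$, $s_1-s_3$, $s_2-s_1$. Hence $s$ is balanced exactly when these numbers are $0,0,0$ or a permutation of $1,-1,0$. Any two edges share a vertex, so by Euler's theorem this is the condition for a directed trail through all the edges to exist.

The conditions on $y$ are necessary by \eqref{eq:spin}. Conversely, given such a $y$, define $s$ by \eqref{eq:spin}. Being balanced, $s$ has no two entries of opposite signs, so $C(s)$ has $|\Sigma s|=|2\Sigma y-3N|$ edges. This number is at most $N$ and has the parity of $N$. Adding two-cycles gives a state graph with spin $s$, and hence with ascent vector $y$.
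\end{proof}

Let $J$ be the ideal generated by the binomials of degree at most two in $I_{3,T}$, and call two monomials \emph{equivalent} if their difference lies in $J$. Variables with the same state graph are equivalent, so we may treat a monomial as a multiset of state graphs. A \emph{step} replaces two of them, $G$ and $H$, by state graphs $G'$ and $H'$ with $G'+H'=G+H$. Steps preserve the equivalence class. By Proposition~\ref{prop:state}, exchanging a two-cycle of $G$ with a two-cycle of $H$ is a step. We call it a \emph{swap}; it changes no spins. All other steps that we need come from the next statement.

\begin{proposition}\label{prop:step}
Let $G,H$ be state graphs with spins $s,t$, and let $s',t'$ be spins of state graphs with $s'+t'=s+t$. If $G+H$ has at least $|s'_i|+|t'_i|$ edges of type $i$ for each $i$, then a step replaces $G,H$ by state graphs with spins $s',t'$.
\end{proposition}

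\begin{proof}
The graph $G+H$ has the same spin as $C(s')+C(t')$ and at least as many edges of each type. It is therefore $C(s')+C(t')$ plus a collection of two-cycles. Since $G+H$ has $2N$ edges, there are exactly enough two-cycles to fill up both cores to $N$ edges.
\end{proof}

\begin{definition}
The \emph{weight} of a variable with spin $s$ is $s_1^2+2s_2^2+3s_3^2$, and the weight of a monomial is the sum of the weights of its factors. A monomial is \emph{normal} if it has the least weight in its equivalence class.
\end{definition}

\section{Proof of the main theorem}

We need two lemmas. The first says that the factors of a normal monomial are close to each other.

\begin{lemma}\label{lemma:close}
Let $y$ and $z$ be the ascent vectors of two factors of a normal monomial.
\begin{itemize}
\item[(a)] $|y_i-z_i|\le1$ for all $i$.
\item[(b)] If $z$ is a multiple of $\one$, then $y$ and $z$ differ in at most one entry.
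\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) or (b) fails. We claim that, after exchanging $y$ and $z$ if necessary, there are nonzero $p,q\in\mathbb Z_{\ge0}^3$ such that
\[
y=z+p+q,\qquad\text{and $z+p$ and $z+q$ are balanced.}
\]
If (a) fails, say $y_i\ge z_i+2$, then $y\ge z$ entrywise because both are balanced. Let $z+p$ and $z+q$ be the balanced vector $(y+z)/2$ rounded down and up. If (a) holds and (b) fails, then $\pm(y-z)$ is a $0/1$ vector with at least two ones, and every vector between $y$ and $z$ is balanced. So any splitting into nonzero $0/1$ vectors $p,q$ will do.

The vectors $z+p$ and $z+q$ lie between $z$ and $y$, so they are ascent vectors of state graphs by Proposition~\ref{prop:state}. Put $\alpha_i=p_j+p_k$ and $\beta_i=q_j+q_k$, where $\{i,j,k\}=[3]$. By \eqref{eq:spin}, if $t$ is the spin belonging to $z$, then the spins belonging to $z+p$, $z+q$, $y$ are $t+\alpha$, $t+\beta$, $t+\alpha+\beta$. By convexity,
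\[
|t_i+\alpha_i|+|t_i+\beta_i|\le|t_i|+|t_i+\alpha_i+\beta_i|,
\]
so Proposition~\ref{prop:step} gives a step replacing the spins $t,\,t+\alpha+\beta$ by $t+\alpha,\,t+\beta$. It lowers the weight by $2(\alpha_1\beta_1+2\alpha_2\beta_2+3\alpha_3\beta_3)$. This is positive, because $\alpha$ and $\beta$ each have at least two positive entries. Normality is contradicted.
\end{proof}

\begin{lemma}\label{lemma:unique}
If $m$ and $m'$ are normal and $\Phi(m)=\Phi(m')$, then their factors have the same multiset of spins.
\end{lemma}

\begin{proof}
Suppose not. Take the multisets of ascent vectors of the factors of $m$ and of $m'$, and cancel their common part. This leaves nonempty multisets $Y$ and $Y'$ with the same size, the same sum, and no vector in common.

\smallskip
\emph{All entries lie in $\{c,c+1\}$, where $c$ is the smallest entry in $Y\cup Y'$.}
By Lemma~\ref{lemma:close}(a), the values occurring in position $i$ of $Y$ are exactly the floor and the ceiling of their mean. Hence the same values occur in position $i$ of $Y'$. Suppose that the largest entry $d$ is at least $c+2$. Then no position takes both values $c$ and $d$. As there are three positions, one of these two values occurs in a single position $i$. Being balanced, a vector containing that value must be $(c+1)\one-e_i$ if the value is $c$, and $(d-1)\one+e_i$ if it is $d$. This vector lies in both $Y$ and $Y'$, a contradiction.

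\smallskip
\emph{Neither $c\one$ nor $(c+1)\one$ occurs.}
If $c\one\in Y$, then Lemma~\ref{lemma:close}(b) gives $\Sigma y\le3c+1$ for all $y\in Y$. The mean of $\Sigma y$ over $Y$, and hence over $Y'$, is then less than $3c+1$. This forces $c\one\in Y'$, a contradiction. The argument is the same for $(c+1)\one$, and with $Y$ and $Y'$ exchanged.

\smallskip
The six remaining vectors are $(c+1)\one-e_i$ and $c\one+e_i$. By \eqref{eq:spin} their spins are $r\one+e_i$ and $r\one-e_i$, where $r=2c+1-N$. Comparing sums, the multiplicity of $r\one+e_i$ minus that of $r\one-e_i$ is the same for $Y$ and $Y'$. It must be zero, since no vector is shared. So the spins of $Y$ and of $Y'$ split into pairs $r\one\pm e_i$, and no index $i$ is used by both. Exchanging $m$ and $m'$ if necessary, we may assume that $Y$ uses $i$ and $Y'$ uses $j$, with $j<i$.

Let $G$ and $H$ be state graphs in $m$ with spins $r\one\pm e_i$. Replacing these spins by $r\one\pm e_j$ would lower the weight by $2(i-j)$. To contradict normality, it remains to arrange the hypothesis of Proposition~\ref{prop:step}.

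If $r\ne0$, it holds already: both the old and the new pair of cores have $2|r|$ edges of each type. If $r=0$, we need $G+H$ to have two edges of type $j$. In this case the cores belonging to $Y'$ have edges of type $j$ and those belonging to $Y$ have none. Since $\Phi(m)=\Phi(m')$, some factor of $m$ contains a two-cycle of type $j$. The graph $G$ also contains a two-cycle, as its core is a single edge and $N\ge2$. So after at most one swap, $G+H$ contains a two-cycle of type $j$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $T\ge3$, the ideal $I_{3,T}$ has Markov degree two.
\end{theorem}

\begin{proof}
To prove $I_{3,T}=J$, we show that any monomials $m,m'$ with $\Phi(m)=\Phi(m')$ are equivalent. We may assume that both are normal. By Lemma~\ref{lemma:unique}, their factors can be matched so that matched factors have the same core, and hence the same number of two-cycles. Since $\Phi(m)=\Phi(m')$, the two monomials also have the same total number of two-cycles of each type. Thus $m'$ arises from $m$ by permuting the two-cycles. A permutation is a product of transpositions, and each transposition is a swap or does nothing. So $m$ and $m'$ are equivalent.

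Linear forms do not suffice, since they only identify variables with the same state graph. Indeed, exchanging the first letters of the alternating words $121\ldots$ and $323\ldots$ gives a quadratic binomial in $I_{3,T}$. It stays nonzero after this identification, because each new word uses three letters and each old word uses two.
\end{proof}

\begin{re}\label{re:groebner}
Let $D=2$ for odd $T$ and $D=3$ for even $T$. Then the binomials of degree at most $D$ in $I_{3,T}$ form a Gr\"obner basis for the following order. Order the variables first by any fixed order on spins. Among variables of equal spin, make those smaller whose vector of two-cycle counts by type is lexicographically larger, and break remaining ties arbitrarily. Compare monomials by degree, then by weight, then reverse lexicographically.

Call a monomial \emph{standard} if it is the smallest one with its image. It suffices to show that $m=m'$ whenever $\Phi(m)=\Phi(m')$ and all divisors of $m$ and $m'$ of degree at most $D$ are standard. Suppose $m\ne m'$, and cancel common variables. The two lemmas use normality only to forbid lowering the weight of a divisor of degree two, or of degree three when $r=0$, which forces $T$ to be even. So $m$ and $m'$ have the same spins, and hence the same two-cycles in total.

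Let $x$ and $x'$ be their smallest variables, say with $x'<x$. These have the same spin and, being standard, different state graphs. So for some $i<j$, the variable $x$ has fewer two-cycles of type $i$ and more of type $j$ than $x'$. Another factor $\tilde x$ of $m$ must then have a two-cycle of type $i$. Swapping it with a two-cycle of type $j$ in $x$ keeps the weight and creates a variable smaller than both $x$ and $\tilde x$. Thus $x\tilde x$ is not standard, a contradiction.
\end{re}

\end{document}
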